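\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsthm, amsmath, amssymb, mathtools}
\swapnumbers
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\setlist[enumerate,1]{label={(\roman*)}}
\numberwithin{equation}{section}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{remark}[equation]{Remark}

\providecommand{\R}{\mathbb{R}}
\providecommand{\CC}{\mathbb{C}}
\providecommand{\Z}{\mathbb{Z}}
\providecommand{\DD}{\mathbb{D}}
\providecommand{\jop}{\mathcal{L}}
\providecommand{\HH}{\mathcal{H}}
\providecommand{\ZZ}{\mathcal{Z}}
\providecommand{\trans}{\mathsf{T}}
\providecommand{\refl}{\mathsf{R}}
\providecommand{\eps}{\epsilon}
\providecommand{\tO}{\widetilde{O}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
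\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Morse index and nullity of general saddle towers
       in $\mathbb{R}^2 \times \mathbb{S}^1(m)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Karcher's saddle towers with $2k$ ends form a family of singly periodic
minimal surfaces of dimension $2k-3$.
For every member $\Sigma$ of this family we prove that there are
at most $2k-4$ numbers $\alpha_i \in (0,1)$ such that, for all $m \geq 1$,
the quotient of $\Sigma$ by $m$ periods has Morse index
$2(k-1)m-1+\sum_i (m-1-2\lfloor m\alpha_i \rfloor)$.
We give a corresponding formula for the nullity, which never exceeds $4k-5$.
Both bounds are attained for every $k \geq 3$,
while almost every saddle tower has nullity $3$ in all its quotients.
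This extends to the whole family a theorem of Wiygul
on the most symmetric tower with six ends.
The proof writes the quasiperiodic Jacobi forms as a linear pencil
on a half period and counts the degenerate members of the pencil.
\end{abstract}

\maketitle

\section{Introduction}

Let $k \geq 2$ and take a convex equilateral polygon with $2k$ sides
(excluding, if $k \geq 3$, the parallelograms with sides in ratio $1:k-1$).
It carries a minimal graph with boundary values alternately $+\infty$ and $-\infty$.
Karcher \cite{Karcher} showed that the conjugate of this graph
extends by reflection to a complete embedded singly periodic minimal surface,
called a \emph{saddle tower}.
These surfaces form a family $\mathcal{S}(k)$ of dimension $2k-3$,
which for $k=2$ consists of Scherk's surfaces.
By the classification of P\'erez and Traizet \cite{PT}
there are no other properly embedded singly periodic minimal surfaces
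with genus zero and $2k$ Scherk ends in the quotient.

We scale $\Sigma \in \mathcal{S}(k)$ so that its period $\trans$
is the vertical translation by $2\pi$, and we set
$\Sigma_m := \Sigma/\langle \trans^m \rangle$.
This is a minimal surface in $\R^2 \times \mathbb{S}^1(m)$
of genus $(k-1)(m-1)$, with Gauss map of degree $(k-1)m$.
Our subject is its Morse index $\ind(\Sigma_m)$
and its nullity $\nul(\Sigma_m)$,
the dimension of its space of bounded Jacobi fields.

For $k=2$ the index is $2m-1$ and the nullity is $3$,
by Montiel and Ros \cite{MR}.
For $m=1$ they are $2k-3$ and $3$,
by an argument of Cos\'in and Ros \cite{CR} (see \cite{PT, W}).
Wiygul went beyond these cases for the tower $\Xi_k$ of the regular polygon.

\begin{theorem}[\cite{W}]
\label{wiygul}
For $k \geq 3$ the surface $(\Xi_k)_2$ has index $4k-3$ and nullity $3$.
There is $\alpha^* \in (\frac13,\frac12)$ such that $(\Xi_3)_m$
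has index $6m-3-4\lfloor m\alpha^* \rfloor$ for every $m$,
with nullity $7$ if $m\alpha^* \in \Z$ and $3$ otherwise.
\end{theorem}

Like the exact computations in \cite{KW, KS},
the proof depends on a large symmetry group.
Without symmetry, Chen, Huang, and Xu \cite{CHX}
have expressed the index plus half the nullity of a meromorphic function
through the signature of a period form, whose size grows with the genus.
Their Theorem 4.1 gives here
$\ind(\Sigma_m) + \frac12(\nul(\Sigma_m)-3) \leq (k-1)(3m-1)-1$.
Our main result is that, for any saddle tower,
one short list of numbers determines the index and nullity of all its quotients.

\begin{theorem}[All saddle towers]
\label{main}
Let $k \geq 2$ and $\Sigma \in \mathcal{S}(k)$.
There are integers $0 \leq r \leq s$ with
\[
  r \leq 2k-4, \qquad s \leq 4k-8,
\]
and numbers $\alpha_1,\dots,\alpha_s \in (0,1)$,
forming a multiset invariant under $\alpha \mapsto 1-\alpha$,
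such that for every integer $m \geq 1$
\begin{align*}
  \ind(\Sigma_m)
    &= 2(k-1)m-1+\sum_{i=1}^r \bigl(m-1-2\lfloor m\alpha_i \rfloor\bigr),\\
  \nul(\Sigma_m)
    &= 3+\#\{i \leq s : m\alpha_i \in \Z\}.
\end{align*}
The space of all bounded Jacobi fields on $\Sigma \subset \R^3$,
periodic or not, has dimension $3+s \leq 4k-5$.
\end{theorem}

We call the $\alpha_i$ the \emph{thresholds} of $\Sigma$.
Theorem \ref{main} is proved in Section \ref{counting}.
We show there that the Jacobi form on functions of phase $e^{2\pi i\alpha}$
is a linear pencil in $\cos \pi\alpha$.
The kernels of its members are mutually orthogonal,
so their total dimension is controlled by the index of one member,
which we compute in Section \ref{basic}.
The pencil extends the mixed boundary value problem
and the one-parameter family of forms used in \cite{W}.
Counting real eigenvalues of a Hermitian pencil by a negative index
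is familiar from the theory of Krein signatures (see \cite{KM}),
and Portaluri and Wu \cite{PW} use half-period indices
to control Floquet multipliers of reversible Lagrangian systems.

\begin{theorem}[Sharpness and genericity]
\label{sharp}
Let $k \geq 3$.
\begin{enumerate}
\item There are saddle towers in $\mathcal{S}(k)$ with $r=2k-4$ and $s=4k-8$.
\item For every sufficiently large $m$, each of the numbers $3,5,\dots,4k-5$
      equals $\nul(\Sigma_m)$ for some $\Sigma \in \mathcal{S}(k)$.
\item Almost every $\Sigma \in \mathcal{S}(k)$ has $\nul(\Sigma_m)=3$ for all $m \geq 1$.
\end{enumerate}
\end{theorem}

The measure in (iii) is Lebesgue measure
on the conformal positions of the ends.
The examples, found in Section \ref{chains},
resemble $k-1$ distant Scherk surfaces along a common plane,
a degeneration that appears in \cite{PT}.
We determine all their thresholds to leading order.

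In Section \ref{six} we apply the count to
Karcher's one-parameter deformation of $\Xi_3$.
For $\phi \in [\frac{\pi}{3},\frac{2\pi}{3}]$
let $\Sigma^\phi$ be the tower whose hexagon
has angles alternately $\phi$ and $\frac{4\pi}{3}-\phi$,
so that $\Sigma^{2\pi/3}=\Xi_3$.

\begin{theorem}[Six ends and threefold symmetry]
\label{threefold}
There is $\phi^* \in (\frac{4\pi}{9},\frac{2\pi}{3})$
such that the following hold for all $m \geq 1$.
\begin{enumerate}
\item If $\phi<\phi^*$, then $\Sigma^\phi_m$ has index $4m-1$ and nullity $3$.
\item If $\phi=\phi^*$, the index is $4m-1$,
      and the nullity is $3$ for odd $m$ and $5$ for even $m$.
\item If $\phi>\phi^*$, the index is $6m-3-4\lfloor m\alpha(\phi) \rfloor$,
      and the nullity is $7$ if $m\alpha(\phi) \in \Z$ and $3$ otherwise.
      Here $\alpha(\phi) \in (0,\frac12)$ is continuous in $\phi$
      and tends to $\frac12$ as $\phi \downarrow \phi^*$.
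\end{enumerate}
\end{theorem}

\begin{corollary}
Every $\Sigma \in \mathcal{S}(3)$ has $\ind(\Sigma_2) \leq 9$.
If equality holds, as it does near $\Xi_3$,
then there are $\alpha_1,\alpha_2 \in (0,\frac12)$ such that for all $m$
\[
  \ind(\Sigma_m)=6m-3-2\lfloor m\alpha_1 \rfloor-2\lfloor m\alpha_2 \rfloor,
  \qquad
  \nul(\Sigma_m)=3+2\#\{i \leq 2 : m\alpha_i \in \Z\}.
\]
\end{corollary}

\begin{proof}
By \ref{main}, $\ind(\Sigma_2)=7+\sum_{i \leq r}(1-2\lfloor 2\alpha_i \rfloor)$
with $r \leq 2$.
This equals $9$ only if $r=2$ and $\alpha_1,\alpha_2<\frac12$,
and the remaining thresholds are then $1-\alpha_1$ and $1-\alpha_2$.
Equality near $\Xi_3$ follows from \ref{wiygul}
and the lower semicontinuity of the index.
\end{proof}

\begin{remark}
The towers of Section \ref{chains} have $\ind(\Sigma_2)=4k-5$.
Thus the value $4k-3$ in \ref{wiygul} is not constant on $\mathcal{S}(k)$,
unlike the index of a single period.
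\end{remark}

\begin{remark}
Like $\alpha^*$, the thresholds are defined spectrally.
We have no closed formula for them, or for $r$, in terms of the polygon,
and we do not decide whether $\alpha^*$ is rational.
\end{remark}

\section{Basic definitions and spectral analysis at small phases}
\label{basic}

In this section we describe the surfaces,
decompose their Jacobi forms according to phase,
and compute the index for phases near zero.

\subsection*{Conventions}
Function spaces are complex.
Hermitian forms are conjugate-linear on the left, and $Q(u):=Q(u,u)$.
The dot product of complex vectors is bilinear.
Unless otherwise indicated, integrals are taken over one period $\Sigma_1$
in the induced metric.

\subsection*{Enneper--Weierstrass data}
Let $\DD \subset \widehat{\CC}$ be the unit disc or the upper half plane.
A \emph{configuration} consists of distinct points $p_1,\dots,p_{2k}$
in cyclic order on $\partial\DD$.
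Configurations form a connected real-analytic manifold $\mathcal{C}_k$.
We assign the arcs between the points alternately to two sets $\Gamma_0$ and $\Gamma_1$.

Up to a positive factor there is a unique rational function $F$ of degree $k$
which maps $\DD$ to the upper half plane
and is positive on $\Gamma_0$ and negative on $\Gamma_1$.
Its zeros and poles alternate at the $p_j$.
With $h:=\log F$, the form $dh$ has $k-1$ zeros in $\DD$ and none on $\partial\DD$.
Let $g$ be a Blaschke product with these zeros, and put
\begin{equation}
  X=(x_1,x_2,x_3):=\Im \int
  \Bigl(\tfrac12(g^{-1}-g),\ \tfrac{i}{2}(g^{-1}+g),\ 1\Bigr)\,dh,
  \qquad x_3=\Im h.
\end{equation}
Since $\abs{g(p_j)}=1$, the period about each $p_j$ is $(0,0,\pm 2\pi)$.
So $X$ defines an immersed $\trans$-invariant minimal surface $\Sigma$
with $\Sigma_1=\widehat{\CC}\setminus\{p_j\}$, which we call a \emph{tower}.
Its normal and metric are
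\[
  N=\frac{(2\Re g,\ 2\Im g,\ \abs{g}^2-1)}{1+\abs{g}^2}
  \quad\text{and}\quad
  \frac{\abs{dh}^2}{1-N_3^2}.
\]
We identify $\DD$ with the half period $\{0<x_3<\pi\}$.
The reflection $\refl$ through $\{x_3=0\}$ preserves $\Sigma$
and acts on $\Sigma_1$ as the inversion in $\partial\DD$.
The words even and odd refer to $\refl$.

The conjugate of the half period is bounded by vertical lines
over the vertices of an equilateral polygon,
whose interior angles are the increments of $\arg g$ along the arcs.
If all these angles are less than $\pi$, the polygon is convex
and $\Sigma$ is its saddle tower \cite{Karcher}.
Conversely, every saddle tower is a tower:
its half period is a disc on which $x_3$ is bounded and harmonic,
with boundary values alternately $0$ and $\pi$,
and whose normal is horizontal exactly on the boundary.
The results of this section and the next hold for all towers.

\subsection*{Fourier decomposition}
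We write $V:=\abs{\nabla N}^2$ and $\jop:=\Delta+V$.
For $\alpha \in [0,1)$ let $\HH^\alpha$ be the Hilbert space of
$u \in H^1_{\mathrm{loc}}(\Sigma)$ of \emph{phase} $\alpha$,
meaning $u \circ \trans=e^{2\pi i\alpha}u$, for which
$\norm{u}^2:=\int \abs{\nabla u}^2+V\abs{u}^2$ is finite.
Let $\ind_\alpha$ and $\nul_\alpha$ be the index and nullity on $\HH^\alpha$ of
\[
  Q(u,v):=\int \nabla\bar u \cdot \nabla v-V\bar u v.
\]
The norm and the form are conformally invariant,
and $V\,dA$ is smooth on $\widehat{\CC}$.
Hence the norm is equivalent to the $H^1$ norm on two copies of the unit disc.
The problem $-\Delta u=\lambda Vu$ therefore has discrete spectrum on $\HH^\alpha$,
and $\ind_\alpha$ counts its eigenvalues below $1$.
Complex conjugation gives
$\ind_\alpha=\ind_{1-\alpha}$ and $\nul_\alpha=\nul_{1-\alpha}$ for $0<\alpha<1$.

\begin{lemma}
\label{fourier}
The kernel of $Q$ on $\HH^\alpha$ consists of the bounded Jacobi fields
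of phase $\alpha$, and
\[
  \ind(\Sigma_m)=\sum_{j=0}^{m-1}\ind_{j/m},
  \qquad
  \nul(\Sigma_m)=\sum_{j=0}^{m-1}\nul_{j/m}.
\]
\end{lemma}

\begin{proof}
Points have zero capacity, so functions vanishing near the $p_j$
are dense in $\HH^\alpha$.
If $u$ is in the kernel, then $\abs{u} \in H^1(\widehat{\CC})$
is a weak subsolution of the Jacobi equation on all of $\widehat{\CC}$,
hence bounded.
Conversely a bounded Jacobi field $u$ has finite energy,
as one sees by testing against $\chi^2u$ with logarithmic cutoffs $\chi$.
The formulas follow by decomposing under $\Z_m$.
\end{proof}

\subsection*{Phase zero}
We need the known case $m=1$ also for towers that are not embedded,
so we recall the conjugation argument of \cite{CR, MR}.

\begin{proposition}
\label{zero}
Every tower has $\ind_0=2k-3$ and $\nul_0=3$.
\end{proposition}

\begin{proof}
Let $g$ be any Blaschke product of degree $k-1$
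and $u$ a real Jacobi field on $\widehat{\CC}$.
As $N_3$ is negative in $\DD$ and zero on $\partial\DD$,
it spans the Jacobi fields vanishing on $\partial\DD$.
We may therefore assume that $u$ is even.
The form $N{*}du-u{*}dN$ is closed, so it equals $dY$
for some $Y:\widehat{\CC} \to \R^3$.
Then $\Delta Y \perp N$ and $\langle dY,dN \rangle=0$,
so $Y \cdot N$ is a Jacobi field.
Along $\partial\DD$ the form $dY$ is vertical.
After adding a constant to $Y$ we thus have $Y \cdot N=0$,
first on $\partial\DD$ and then everywhere.
Hence $Y \cdot dN=-{*}du$.
Choosing the sign so that $N \times {*}dN=\pm dN$,
we obtain $d(uN \pm N \times Y)=0$.
So $u$ is a linear combination of the $N_i$.

The nullity is thus $3$ on the connected space of Blaschke products of degree $k-1$,
and the index is constant there.
For $g(z)=z^{k-1}$ it is $2k-3$ by \cite[Corollary 15]{MR}.
\end{proof}

\subsection*{Reduction to a matrix}
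We write $\norm{\jop u}_*$ for the norm of the functional $Q(u,\cdot)$ on $\HH^\alpha$.

\begin{lemma}
\label{matrix}
Consider a sequence of towers and phases along which the first $I$ eigenvalues
of $-\Delta u=\lambda Vu$ stay below $1-\delta$, the next $J$ tend to $1$,
and the others stay above $1+\delta$, for some $\delta>0$.
Let $u_1,\dots,u_J \in \HH^\alpha$ have bounded Gram matrix with bounded inverse,
and let $\norm{\jop u_i}_* \to 0$.
Then eventually $\ind_\alpha=I+\ind M$ and $\nul_\alpha=\nul M$
for a Hermitian matrix
\[
  M_{ij}=Q(u_i,u_j)+O(\norm{\jop u_i}_*\norm{\jop u_j}_*).
\]
\end{lemma}

\begin{proof}
The operator representing $Q$ has eigenvalues $(\lambda-1)/(\lambda+1)$.
If $\Pi$ is its spectral projection for the middle $J$ eigenvalues, then
$\norm{u_i-\Pi u_i}=O(\norm{\jop u_i}_*)$.
So the $\Pi u_i$ form a basis of the range of $\Pi$,
and we take $M_{ij}:=Q(\Pi u_i,\Pi u_j)=Q(u_i,u_j)-Q(u_i-\Pi u_i,u_j-\Pi u_j)$.
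\end{proof}

\subsection*{Modulated translations}
Fix a smooth even proper function $\rho \geq 0$ on $\Sigma_1$
such that $\{\rho \geq 1\}$ consists of the $2k$ ends,
with $\rho=\pm\Re h+\mathrm{const}$ on each.
Put $\varpi:=e^{-\rho/2}$.
The ends are asymptotically cylindrical,
so integrating $\abs{\nabla\abs{u}}$ along them gives
\begin{equation}
\label{hardy}
  \int e^{-\rho/4}\abs{u} \leq C_0\norm{u}
  \qquad (u \in \HH^\alpha)
\end{equation}
with $C_0$ independent of $\alpha$.

Let $\kappa \in [0,1]$.
We consider real functions $f,\psi,w$ on $\Sigma_1$,
with $f$ and $w$ even and $\psi$ odd, such that
\begin{equation}
\label{hyp}
\begin{gathered}
  f,\ w=O(1),
  \qquad
  \nabla f,\ \nabla w,\ \psi,\ \nabla\psi=O(\varpi),\\
  \jop f,\ \jop\psi=O(\kappa^2\varpi),
  \qquad
  \jop w+2\nabla x_3 \cdot \nabla\psi=O(\kappa\varpi).
\end{gathered}
\end{equation}
We call $w$ a \emph{corrector} for $\psi$.
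With $E:=e^{\alpha(ix_3-\rho)}$ we define elements of $\HH^\alpha$ by
\[
  \tilde f:=Ef,
  \qquad
  \tilde\psi:=e^{i\alpha x_3}\psi+i\alpha Ew.
\]
Since $X \cdot N$ is a Jacobi field,
\eqref{hyp} holds with $\kappa=0$ for $f \in \{N_1,N_2\}$, $\psi=N_3$,
and $w=x_1N_1+x_2N_2$.
The case $\kappa>0$ will be used in Section \ref{chains}.

\begin{lemma}
\label{modulate}
Let $(f,\psi,w)$ and $(f',\psi',w')$ satisfy \eqref{hyp},
and put $\beta:=\alpha+\kappa$. Then
\begin{enumerate}
\item $\norm{\jop\tilde f}_*=O(\alpha+\kappa^2)$ and $\norm{\jop\tilde\psi}_*=O(\beta^2)$,
\item $Q(\tilde f',\tilde f)=Q(f',f)+2\pi\alpha\sum_j f'(p_j)f(p_j)+O(\alpha\beta)$,
\item $Q(\tilde\psi',\tilde\psi)=Q(\psi',\psi)
      +\alpha^2\int\psi'\bigl(\psi\abs{\nabla x_3}^2+2\nabla x_3 \cdot \nabla w\bigr)
      +O(\alpha^2\beta)$,
\item $Q(\tilde f,\tilde\psi)=O(\alpha\beta)$.
\end{enumerate}
The constants are polynomial in $C_0$, in the constants of \eqref{hyp},
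and in bounds for $\nabla\rho$ and $\Delta\rho$.
\end{lemma}

\begin{proof}
For $\varphi:=ix_3-\rho$,
both $\Delta\varphi$ and $\nabla\varphi \cdot \nabla\varphi$
vanish on $\{\rho \geq 1\}$. Hence
\begin{equation}
\label{twist}
  E^{-1}\jop(Ef)=\jop f+2i\alpha\nabla x_3 \cdot \nabla f
  -\alpha(2\nabla\rho \cdot \nabla f+f\Delta\rho)+O(\alpha^2\varpi).
\end{equation}
Applying this also to $w$, we find
\begin{equation}
\label{reim}
\begin{aligned}
  \Re(e^{-i\alpha x_3}\jop\tilde\psi)
    &=\jop\psi-\alpha^2\bigl(\psi\abs{\nabla x_3}^2+2\nabla x_3 \cdot \nabla w\bigr)
      +O(\alpha^3(1+\rho)\varpi),\\
  \Im(e^{-i\alpha x_3}\jop\tilde\psi)&=O(\alpha\beta(1+\rho)\varpi).
\end{aligned}
\end{equation}
Now (i) follows from \eqref{hardy}.

Composition with $\refl$ conjugates $\tilde f$
and takes $\tilde\psi$ to minus its conjugate.
So the left sides of (ii) and (iii) are real, and that of (iv) is imaginary.
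Items (iii) and (iv) then follow from \eqref{reim}
and $Q(v,\tilde\psi)=-\int\bar v\,\jop\tilde\psi$.
In (ii) we may take $f'=f$, by polarization. Then
\[
  Q(Ef)=\int f^2\abs{\nabla E}^2-\int\abs{E}^2f\jop f.
\]
The second term is $Q(f)+O(\alpha\kappa^2)$.
On each end $\abs{\nabla E}^2dA=2\alpha^2e^{-2\alpha\rho}\,d\rho\,dx_3$,
so the first is $2\pi\alpha\sum_j f(p_j)^2+O(\alpha^2)$.
\end{proof}

\begin{lemma}
\label{dilation}
For $w=x_1N_1+x_2N_2$ we have
$\int N_3\bigl(N_3\abs{\nabla x_3}^2+2\nabla x_3 \cdot \nabla w\bigr)=-2\int N_3^2$.
\end{lemma}

\begin{proof}
The field $Z:=x_1\nabla x_1+x_2\nabla x_2$ has divergence $1+N_3^2$.
By the symmetry of the shape operator,
$\nabla x_3 \cdot \nabla w=Z \cdot \nabla N_3-N_3(1-N_3^2)$.
The integrand is therefore $\dive(N_3^2Z)-2N_3^2$,
and $N_3^2Z$ decays exponentially.
\end{proof}

\begin{proposition}
\label{small}
Every tower has $\ind_\alpha=2k-2$ and $\nul_\alpha=0$
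for all sufficiently small $\alpha>0$.
\end{proposition}

\begin{proof}
As $\alpha \to 0$ the eigenvalues on $\HH^\alpha$ tend to those on $\HH^0$, by min-max.
For the upper bound, multiply functions vanishing near the $p_j$ by $e^{i\alpha x_3}$.
For the lower bound, pass to weak limits on the two half periods.
By \ref{zero} we may thus apply \ref{matrix}, with $I=2k-3$,
to $\tilde N_1,\tilde N_2,\tilde N_3$.
Divide the rows and columns of $M$ by $\sqrt\alpha,\sqrt\alpha,\alpha$.
By \ref{modulate} and \ref{dilation} the result converges to the form
\[
  2\pi\sum_j\abs{a_1N_1(p_j)+a_2N_2(p_j)}^2-2\abs{a_3}^2\int N_3^2
  \qquad (a \in \CC^3).
\]
The $2k$ horizontal vectors $N(p_j)$ are not all parallel,
because two antipodal values of $g$ have at most $2k-2$ preimages.
So the limit is nondegenerate and has index one.
\end{proof}

\section{Counting the thresholds}
\label{counting}

\subsection*{Reduction to a linear pencil}
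In this section we prove \ref{main}.
Let $Q_\DD$ be the Jacobi form on the half period,
and let $\ZZ_i \subset H^1(\DD)$, for $i=0,1$,
consist of the functions whose trace vanishes outside $\Gamma_i$.
On $\ZZ:=\ZZ_0 \oplus \ZZ_1$ we define Hermitian forms by
\[
  A(u):=Q_\DD(u_0)+Q_\DD(u_1),
  \qquad
  B(u):=2\Re Q_\DD(u_0,u_1),
  \qquad
  q_c:=A+cB,
\]
where $u=(u_0,u_1)$.
For $\abs{c}<1$ the form $q_c$ is a compact perturbation of a coercive one.
We denote its kernel by $K_c$.

\begin{lemma}
\label{pencil}
Let $\alpha \in (0,1)$ and $c=\cos\pi\alpha$. The equations
\[
  v|_\DD=u_0+e^{i\pi\alpha}u_1,
  \qquad
  (v \circ \refl)|_\DD=u_0+e^{-i\pi\alpha}u_1
\]
define an isomorphism $\HH^\alpha \ni v \mapsto u \in \ZZ$, and $Q(v)=2q_c(u)$.
\end{lemma}

\begin{proof}
An element of $\HH^\alpha$ amounts to a pair $v|_\DD$, $(v \circ \refl)|_\DD$
in $H^1(\DD)$ whose traces agree on $\Gamma_0$
and differ by the factor $e^{2\pi i\alpha}$ on $\Gamma_1$.
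Since $\sin\pi\alpha \neq 0$, we can solve for $u_0$ and $u_1$.
The two conditions become $u_1|_{\Gamma_0}=0$ and $u_0|_{\Gamma_1}=0$.
Adding the Jacobi forms of the two halves gives $2q_c(u)$.
\end{proof}

\subsection*{Orthogonality}
Since $N_3$ vanishes on $\partial\DD$, the plane
$K_*:=\CC N_3 \oplus \CC N_3$ lies in $\ZZ$.

\begin{lemma}
\label{orth}
The spaces $K_*$ and $K_c$, $\abs{c}<1$, are linearly independent,
and they are pairwise orthogonal for both $A$ and $B$.
Both forms vanish on $K_*$.
\end{lemma}

\begin{proof}
If $u \in K_c$ and $u' \in K_{c'}$ with $c \neq c'$,
then $q_c(u,u')=q_{c'}(u,u')=0$, so $A(u,u')=B(u,u')=0$.
By \ref{pencil}, each component of an element of $K_c$
is the restriction to $\DD$ of a sum of Jacobi fields on $\Sigma$
of phases $\alpha$ and $1-\alpha$.
Since $N_3 \in H^1_0(\DD)$, it is $Q_\DD$-orthogonal to these components and to itself.

For independence choose $c_*$ with $K_{c_*}=0$, using \ref{small}.
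Viewing forms as operators, $K_c$ is the eigenspace of $q_{c_*}^{-1}B$
for the eigenvalue $1/(c_*-c)$. So the $K_c$ are independent.
Suppose that $(aN_3,bN_3)$ lies in their sum.
By unique continuation, $aN_3$ and $bN_3$ are then finite sums
of Jacobi fields of nonzero phases on all of $\Sigma$.
As $N_3$ has phase zero, $a=b=0$.
\end{proof}

Let $d(c)$ be the greatest dimension of a subspace of $K_c$ on which $B \leq 0$.
The map $(u_0,u_1) \mapsto (u_0,-u_1)$ takes $K_c$ to $K_{-c}$ and reverses $B$, so
\begin{equation}
\label{pair}
  d(c)+d(-c)=\dim K_c+\nul(B|_{K_c}).
\end{equation}

\begin{proposition}
\label{count}
We have $\sum_{\abs{c}<1}d(c) \leq 2k-4$
and $\sum_{0<\alpha<1}\nul_\alpha \leq 4k-8$.
\end{proposition}

\begin{proof}
By \ref{small} there is $c_*<1$ such that $q_{c_*}$ has index $2k-2$
and $K_c=0$ for all $c \in [c_*,1)$.
For $c<c_*$ choose $W_c \subset K_c$ of dimension $d(c)$ on which $B \leq 0$.
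On $W_c$ we have $q_{c_*}=(c_*-c)B \leq 0$.
By \ref{orth}, $q_{c_*}$ is then nonpositive on $K_* \oplus \bigoplus_c W_c$.
Hence $2+\sum d(c) \leq 2k-2$.
The second bound follows from \eqref{pair}.
\end{proof}

\subsection*{Conclusion}
By \ref{count}, $\ind_\alpha$ is locally constant outside a finite set.
Let $J(\alpha):=\ind_{\alpha+0}-\ind_\alpha$ be its jump to the right,
which is nonnegative by lower semicontinuity.
Put $c=\cos\pi\alpha$.
For small $\delta>0$ the form $q_{c-\delta}=q_c-\delta B$
is positive definite on the sum of the positive spectral subspace of $q_c$
and any subspace of $K_c$ on which $B$ is negative definite.
Therefore
\[
  0 \leq J(\alpha) \leq d(-c) \leq \nul_\alpha.
\]
The same argument, applied also with the opposite signs,
shows that the index changes by $\pm\dim K_c$ across $\alpha$
when $B$ is definite on $K_c$.

List each $\alpha \in (0,1)$ with multiplicity $\nul_\alpha$
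to obtain $\alpha_1,\dots,\alpha_s$.
Order the list so that $\alpha$ occurs exactly $J(\alpha)$ times
among the first $r:=\sum J(\alpha)$ entries.
Then $r \leq 2k-4$ and $s \leq 4k-8$ by \ref{count}.
The symmetry $\alpha \mapsto 1-\alpha$ gives
$\ind_{\alpha-0}-\ind_\alpha=J(1-\alpha)$.
Starting from \ref{small}, we obtain for $0<\alpha<1$
\begin{equation}
\label{steps}
  \ind_\alpha=2k-2+\#\{i \leq r : \alpha_i<\alpha\}
  -\#\{i \leq r : 1-\alpha_i \leq \alpha\}.
\end{equation}
Among the phases $j/m$ with $0<j<m$,
exactly $m-1-\lfloor m\alpha_i \rfloor$ exceed $\alpha_i$,
and exactly $\lfloor m\alpha_i \rfloor$ are at least $1-\alpha_i$.
Both formulas of \ref{main} now follow from \ref{fourier} and \ref{zero}.

Finally, $\trans$ acts as an invertible isometry
on the Banach space of bounded Jacobi fields on $\Sigma$ with the supremum norm.
Any point $\lambda$ of its spectrum lies on the unit circle
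and is an approximate eigenvalue.
Take $u_j$ of norm one with $u_j \circ \trans-\lambda u_j \to 0$,
and points $y_j$ with $\abs{u_j(y_j)} \geq \frac12$.
If $\rho(y_j)$ stays bounded, vertical translates of the $u_j$ subconverge
to a nonzero bounded Jacobi field with $u \circ \trans=\lambda u$.
If $\rho(y_j) \to \infty$ along a subsequence,
we obtain instead a nonzero bounded harmonic function on a plane
with the same property.
It is constant, so $\lambda=1$.
Thus the spectrum is finite.
By Gelfand's theorem \cite{Gelfand},
an invertible isometry whose spectrum is a point is a scalar.
Applying this to each Riesz summand,
we see that the space is the sum of the eigenspaces of $\trans$,
so it has dimension $3+s$.
This completes the proof of \ref{main}.

\subsection*{Dependence on the configuration}

\begin{lemma}
\label{analytic}
For fixed $\alpha \in (0,1)$, the configurations with $\nul_\alpha>0$
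form a closed real-analytic subset of $\mathcal{C}_k$,
and $\ind_\alpha$ is locally constant on its complement.
A threshold at which $K_c$ is a line with $B|_{K_c} \neq 0$
continues locally as a real-analytic function on $\mathcal{C}_k$.
\end{lemma}

\begin{proof}
Near a given configuration, move the $p_j$ by diffeomorphisms of the closed unit disc
that add $\sum_j\delta_j\chi_j$ to the polar angle,
with $\chi_j$ fixed bump functions.
The coefficients of $g$ are analytic in $\delta$,
since no zero of $dh$ meets $\partial\DD$.
The pulled-back forms $q_c$ are thus a real-analytic family
of self-adjoint Fredholm operators on a fixed space.
Locally they degenerate exactly where the determinant
of the Schur complement on $K_c$ vanishes.
When $K_c$ is a line, the $c$-derivative of this determinant is $B|_{K_c}$,
and the implicit function theorem applies.
\end{proof}

\section{Chains of Scherk surfaces}
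\label{chains}

\subsection*{The family}
In this section we prove \ref{sharp}. Put $n:=k-1 \geq 2$.
Given $t \in (0,\infty)^{n-1}$, $\theta \in (0,\pi)^n$, and a small $\eps>0$,
define $R_1:=1$ and $R_{l+1}:=R_l/(\eps t_l)$.
On the upper half plane we take
\[
  F(z):=z\prod_{l=1}^n\bigl(R_l^2+2R_lz\cot\theta_l-z^2\bigr)^{(-1)^l}.
\]
The resulting tower has its ends at $0$, $\infty$,
$R_l\cot\frac{\theta_l}{2}$, and $-R_l\tan\frac{\theta_l}{2}$.
All estimates below are for $\eps \to 0$
and are uniform on compact sets of $(t,\theta)$.
We set $L:=\log(1/\eps)$,
and $\tO$ denotes a bound that holds up to a fixed power of $L$.

Write $z=e^{y+i\vartheta}$, $y_l:=\log R_l$, and $\omega_l:=\sech(y-y_l)$.
Let $\mathcal{A}_l$ be the region where $y_l$ is the nearest of $y_1,\dots,y_n$ to $y$.
For $j \neq l$ we have $\omega_j\omega_l=O(\eps)$ everywhere
and $\omega_j=O(\sqrt\eps)$ on $\mathcal{A}_l$.
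The model for $\mathcal{A}_l$ is the Scherk tower $S_l$ with data
\[
  dh^l=(-1)^l\frac{z^2+R_l^2}{z^2-2R_lz\cot\theta_l-R_l^2}\,\frac{dz}{z},
  \qquad
  g^l=(-1)^l\frac{z-iR_l}{z+iR_l},
\]
whose normal is
\[
  N^l=\bigl((-1)^l\tanh(y-y_l),\ -(-1)^l\omega_l\cos\vartheta,\ -\omega_l\sin\vartheta\bigr).
\]
Let $b(\theta_l)$ be the integral of $(N^l_3)^2$ over a period of $S_l$.
With $\sinh x=\cot\theta$ and $p=\sin^2\frac\theta2$, partial fractions give
\begin{equation}
\label{b}
\begin{aligned}
  b(\theta)
  &=\iint\frac{\sin^2\vartheta\ dy\,d\vartheta}
    {(\cosh(y-x)-\cos\vartheta)(\cosh(y+x)+\cos\vartheta)}\\
  &=\frac{2\pi}{\cosh x}\int\frac{e^{-\abs{y-x}}}{\cosh y}\,dy
  =-4\pi\bigl(p\log p+(1-p)\log(1-p)\bigr).
\end{aligned}
\end{equation}
For $\xi,\zeta \in \CC^n$ and $\eta \in \CC$ we define
\begin{gather*}
  D(\xi):=\sum_{l=1}^{n-1}t_l\abs{\xi_{l+1}-\xi_l}^2,\\
  P(\xi,\eta):=\abs{\eta}^2+\sum_{l=1}^n\abs{\xi_l\sin\theta_l-\eta\cos\theta_l}^2,
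  \qquad
  P'(\zeta):=\sum_{l=1}^n b(\theta_l)\abs{\zeta_l}^2.
\end{gather*}
Let $a_1 \leq \dots \leq a_{n-1}$ be the positive eigenvalues of $2D$ relative to $P$,
and let $a'_1 \leq \dots \leq a'_{n-1}$ be those of $4\pi D$ relative to $P'$.

\begin{proposition}
\label{asymp}
For small $\eps$ the tower has $r=2k-4$ and $s=4k-8$,
and in a suitable order
\[
  \alpha_i^2=(a'_i+o(1))\,\eps,
  \qquad
  1-\alpha_{n-1+i}=(a_i+o(1))\,\eps
  \qquad (1 \leq i \leq n-1).
\]
\end{proposition}

The proof occupies the next three subsections.

\subsection*{Comparison with the models}
We write $V^{\mathrm{cyl}}$ and $\jop^{\mathrm{cyl}}$ for the potential
and the Jacobi operator in the metric $dy^2+d\vartheta^2$.

\begin{lemma}
\label{gauss}
For a suitable constant factor in $g$, and in the cylindrical metric,
\begin{enumerate}
\item $dh-dh^l$, $N-N^l$, and $d(N-N^l)$ are $O(\sqrt\eps)$ on $\mathcal{A}_l$,
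\item $N_i=\sum_l N^l_i+O(\eps)$ for $i=2,3$,
\item $V^{\mathrm{cyl}}=O(\sum\omega_l^2)$ and $V^{\mathrm{cyl}}=2\sum\omega_l^2+O(\eps)$,
      and for $y \notin [y_1,y_n]$ the last error is $O(\eps\sum\omega_l^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work on $\mathcal{A}_l$ and put $\omega':=\sum_{j \neq l}\omega_j$.
Differentiating $\log F$ gives $dh-dh^l=O(\omega')$.
So $dh$ has a zero $z_l=iR_l(1+O(\eps))$,
and we take $g:=(-1)^n\prod_j(z-z_j)/(z-\bar z_j)$.
Expanding the factors with $j \neq l$, we get
\[
  g=(-1)^l\frac{z-z_l}{z-\bar z_l}\,e^\sigma,
  \qquad
  \sigma=-\frac{2iR_{l-1}}{z}+\frac{2iz}{R_{l+1}}+O(\eps),
  \qquad
  d\sigma=O(\omega'),
\]
where $R_0:=0$ and $R_{n+1}:=\infty$.
The first factor is $g^l$ followed by a M\"obius transformation
within $O(\eps)$ of the identity.
This proves (i). It also gives
$(V^{\mathrm{cyl}}/2)^{1/2}=\omega_l(1+O(\eps))+O(\omega')$, and hence (iii).

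For (ii) we expand $N$ to first order in $\sigma$.
We have $\sigma^2=O(\eps)$ and $\omega_l\sigma=O(\eps)$,
while $N^l=(\pm1,0,0)+O(\omega_l)$, the sign being that of $(-1)^l(y-y_l)$.
Therefore $N_2=N^l_2 \pm \Im\sigma+O(\eps)$ and $N_3=N^l_3+\Re\sigma+O(\eps)$.
By the formula for $\sigma$, the middle terms are
$\sum_{j \neq l}N^j_2$ and $\sum_{j \neq l}N^j_3$ up to $O(\eps)$.
\end{proof}

Since $V^{\mathrm{cyl}}$ is bounded below near $y=y_l$,
the Poincar\'e inequality on the cylinder, applied to $\abs{u}$, gives
\begin{equation}
\label{bubble}
  \iint\omega_l\abs{u}^2\,dy\,d\vartheta=O(\norm{u}^2)
  \qquad (u \in \HH^\alpha).
\end{equation}

\begin{lemma}
\label{spectrum}
As $\eps,\alpha \to 0$, the first $n$ eigenvalues of $-\Delta u=\lambda Vu$
on $\HH^\alpha$ tend to $0$, the next $3n$ tend to $1$,
and the following one tends to $3$.
\end{lemma}

\begin{proof}
We claim that the eigenvalues tend to those of $n$ disjoint unit spheres.
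For the upper bound, transplant compactly supported periodic functions from the models
and multiply them by $e^{i\alpha x_3}$.
For the lower bound, note that a sequence bounded in norm subconverges weakly
on each model to a function of phase zero in $H^1(\mathbb{S}^2)$.
No part of $\int V\abs{u}^2$ is lost in the limit,
by \eqref{bubble} and the first bound in \ref{gauss}(iii).
The claim follows by min-max.
\end{proof}

\begin{lemma}
\label{interaction}
For $i=2,3$ we have $\jop^{\mathrm{cyl}}N^l_i=O(\eps\sum_j\omega_j)$.
For unit vectors $\xi$ and $\zeta$,
\[
  Q\Bigl(\sum\xi_lN^l_2\Bigr)=-8\pi\eps D(\xi)+o(\eps),
  \qquad
  Q\Bigl(\sum\zeta_lN^l_3\Bigr)=8\pi\eps D(\zeta)+o(\eps).
\]
\end{lemma}

\begin{proof}
We have $\jop^{\mathrm{cyl}}N^l_i=(V^{\mathrm{cyl}}-2\omega_l^2)N^l_i$.
With \ref{gauss}(iii) this gives the first claim and, for $j \neq l$,
\[
  Q(N^j_3,N^l_3)=-2\pi\int\omega_j^3\omega_l\,dy+\tO(\eps^2).
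\]
This is $\tO(\eps^2)$ if $\abs{j-l} \geq 2$.
For $j=l+1$ dominated convergence gives
$-4\pi\eps t_l\int e^{-y}\sech^3y\,dy+o(\eps)=-8\pi\eps t_l+o(\eps)$.
For $i=2$ the factors $(-1)^l$ reverse this sign.
The diagonal entries are determined by the row sums.
As $N_i$ is a Jacobi field, these are
\[
  \sum_jQ(N^j_i,N^l_i)=-\int\Bigl(\sum_jN^j_i-N_i\Bigr)\jop N^l_i=\tO(\eps^2)
\]
by \ref{gauss}(ii).
\end{proof}

\subsection*{Test fields}
Choose $\rho$ with uniformly bounded derivatives,
supported in neighborhoods of the $2k$ ends
which have fixed size in the respective models.
The rest of $\Sigma_1$ is uniformly bilipschitz to a subset
of a flat cylinder of length $O(L)$.
So $C_0=\tO(1)$ in \eqref{hardy},
and \ref{modulate} holds with $\tO$ in both its hypotheses and its conclusions.

We need a corrector $w^l$ for $N^l_3$.
The function $x_1N_1+x_2N_2$ of the model $S_l$ has limits at $0$ and $\infty$,
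which it approaches, together with its derivatives,
at the rate $\abs{y-y_l}\omega_l$.
Near $\partial\mathcal{A}_l$ we have $N_1=\pm1+O(\sqrt\eps)$, likewise with derivatives.
Let $w^l$ be this model function on $\mathcal{A}_l$
and the matching constant multiple of $N_1$ on each component of the complement,
interpolating over bands of unit width.
By \ref{gauss},
\[
  \jop w^l+2\nabla x_3 \cdot \nabla N^l_3=\tO(\sqrt\eps\,\varpi).
\]
Thus \eqref{hyp} holds with $\kappa=\sqrt\eps$
for $f \in \{N_1,N^1_2,\dots,N^n_2\}$ and $(\psi,w)=(N^l_3,w^l)$.
Moreover
\begin{equation}
\label{mass}
  \int N^j_3\bigl(N^l_3\abs{\nabla x_3}^2+2\nabla x_3 \cdot \nabla w^l\bigr)
  =-2b(\theta_l)\delta_{jl}+\tO(\sqrt\eps).
\end{equation}
Indeed, up to the stated error we may restrict to $\mathcal{A}_j$
and compute on $S_j$.
For $j=l$ we then apply \ref{dilation}.
For $j \neq l$ we obtain a multiple of $\int N^j_3\,\nabla x_3 \cdot \nabla N^j_1$.
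This vanishes, because $z \mapsto -R_j^2/z$
preserves $dh^j$ and $N^j_3$ and reverses $N^j_1$.

We need $n-1$ further fields.
For $l<n$ let $\chi_l(y)$ be $0$ for $y \leq y_l$, $1$ for $y \geq y_{l+1}$,
and affine on $[y_l+1,y_{l+1}-1]$, with $\chi_l',\chi_l''=O(1/L)$.
Put $f_l:=\chi_lN_1$. Then
\[
  Q(f_j,f_l)=\iint\chi_j'\chi_l'N_1^2\,dy\,d\vartheta
  =\frac{2\pi}{L}(\delta_{jl}+o(1)),
  \qquad
  \jop^{\mathrm{cyl}}f_l=O\Bigl(L^{-1}\sum_j\omega_j\Bigr).
\]
So $\norm{\jop f_l}_*=O(1/L)$ by \eqref{bubble}.
By \eqref{twist}, passing to $\tilde f_l=Ef_l$
changes $Q(f_j,f_l)$ and this bound by $\tO(\alpha)$.

\subsection*{The two scales}

\begin{proof}[Proof of \ref{asymp}]
Let $0<\alpha=O(\sqrt\eps)$.
The $3n$ fields $\tilde f_l$, $\tilde N_1$, $\tilde N^l_2$, $\tilde N^l_3$
are bounded in norm.
On the models they converge to a basis of the span of all the $N^l_i$.
By \ref{spectrum} we may apply \ref{matrix} with $I=n$.

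The block of $M$ belonging to the $\tilde f_l$
is $2\pi L^{-1}(\mathrm{Id}+o(1))$, so it is positive definite.
Its coupling to any other test field $u_i$ is $O(\norm{\jop u_i}_*)$.
We may therefore replace $M$ by its Schur complement on the other $2n+1$ fields,
whose entries are $Q(u_i,u_j)+\tO(\norm{\jop u_i}_*\norm{\jop u_j}_*)$.

At $0$ and $\infty$ the function $\eta N_1+\sum\xi_lN^l_2$ tends to $\pm\eta$.
At the other two ends of the $l$th model it tends to
$\pm(\xi_l\sin\theta_l-\eta\cos\theta_l)$.
By \ref{modulate}, \ref{interaction}, and \eqref{mass},
the Schur complement, evaluated on
$\eta\tilde N_1+\sum\xi_l\tilde N^l_2+\sum\zeta_l\tilde N^l_3$, is thus
\begin{equation}
\label{reduced}
  4\pi\bigl[\alpha P(\xi,\eta)-2\eps D(\xi)\bigr]
  +2\bigl[4\pi\eps D(\zeta)-\alpha^2P'(\zeta)\bigr]
\end{equation}
up to errors $o(\alpha+\eps)$ in the first block,
$o(\eps)$ in the second,
and $o(\sqrt{\eps(\alpha+\eps)})$ between them.

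First let $\alpha=\sqrt{a\eps}$, with $a>0$ fixed and different from all $a'_i$.
The errors are negligible and the first block is positive definite. Hence
\begin{equation}
\label{up}
  \ind_{\sqrt{a\eps}}=n+1+\#\{i : a'_i<a\}.
\end{equation}

Next let $\alpha=a\eps$, with $a>0$ fixed and different from all $a_i$.
Now \eqref{reduced} does not decide the sign on constant vectors $\zeta$,
so we replace the test field $\tilde N^n_3$ by $\tilde N_3$,
formed with its exact corrector $x_1N_1+x_2N_2$.
For this field \ref{modulate} applies with $\kappa=0$.
Its row in the matrix is then $\tO(\alpha^2)=o(\alpha\sqrt\eps)$.
By \ref{dilation} its diagonal entry is $-2\alpha^2(\int N_3^2+o(1))$,
and $\int N_3^2$ is bounded below.
So it contributes one negative direction.
On the other fields \eqref{reduced} holds with $\zeta_n=0$,
where $D(\zeta)$ is positive definite. Hence
\begin{equation}
\label{down}
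  \ind_{a\eps}=n+1+\#\{i : a_i>a\}.
\end{equation}

Comparing \eqref{up} and \eqref{down} with \eqref{steps},
we find $2(n-1)=2k-4$ entries among $\alpha_1,\dots,\alpha_r$
with the stated asymptotics.
None of their mirror images $1-\alpha_i$ is among them,
so these supply $2k-4$ further thresholds.
By \ref{count} there are no others.
\end{proof}

\subsection*{Convexity and independence}

\begin{lemma}
\label{convex}
For $t^0_l:=l(n-l)$, $\theta^0_l:=\pi/2$, and small $\eps$,
all angles of the polygon are less than $\pi$.
\end{lemma}

\begin{proof}
Now $dh-dh^l=O(\eps^2)$ near $iR_l$, so $z_l=iR_l(1+O(\eps^2))$.
The increment of $\arg g$ from $0$ to the end $R_l$ is therefore
\[
  2\sum_j\arctan\frac{R_l}{R_j}+O(\eps^2)
  =\bigl(l-\tfrac12\bigr)\pi+2\eps(t^0_l-t^0_{l-1})+O(\eps^2),
\]
where $t^0_0=t^0_n=0$.
So the arcs $(R_l,R_{l+1})$ give angles $\pi-4\eps+O(\eps^2)$,
and the arcs $(0,R_1)$ and $(R_n,\infty)$ give $\frac\pi2+O(\eps)$.
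The negative axis gives the same angles by symmetry.
\end{proof}

\begin{lemma}
\label{rank}
The elementary symmetric functions of the $a_i$, together with those of the $a'_i$,
define a real-analytic map of $(t,\theta)$ into $\R^{2n-2}$
which is a submersion on a dense open set.
\end{lemma}

\begin{proof}
Let $G$ be the Gram matrix of the functionals $\xi_{l+1}-\xi_l$
in the inner product dual to $P$.
Up to a constant, the $j$th symmetric function of the $a_i$ is
$e_j=\sum_{\abs{S}=j}\det G_S\prod_{l \in S}t_l$,
where $G_S$ denotes a principal submatrix.
The same formula with $P'$ defines $e'_j$.
These are analytic by \eqref{b}, so it suffices to find one point of full rank.

Put $t_l=\tau^le^{v_l}$ and let $\tau \to 0$.
The term $S=\{1,\dots,j\}$ dominates,
so $\log(e_j/e_{j-1})-j\log\tau$ converges locally in $C^1$ to $v_j-\log\mu_j$, where
\[
  \mu_j:=\frac{\det G_{\{1,\dots,j-1\}}}{\det G_{\{1,\dots,j\}}}
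  =\min\{P(\xi,\eta) : \xi_1=\dots=\xi_j=\xi_{j+1}-1\}.
\]
Define $\mu'_j$ likewise.
Both depend only on $\theta_1,\dots,\theta_{j+1}$,
since the later terms of $P$ and $P'$ can be made to vanish.
The Jacobian of the limit map in the variables $v,\theta_2,\dots,\theta_n$
is therefore $\pm\prod_j\partial_{\theta_{j+1}}\log(\mu_j/\mu'_j)$.
Now
\[
  \mu_j \leq \sin^2\theta_{j+1},
  \qquad
  \frac{1}{\mu'_j}=\frac{1}{b(\theta_{j+1})}+\frac{1}{b(\theta_1)+\dots+b(\theta_j)}.
\]
By \eqref{b}, $\mu_j/\mu'_j \to 0$ as $\theta_{j+1} \to 0$.
So none of the analytic factors vanishes identically,
and neither does their product.
\end{proof}

\subsection*{Conclusion}
Item (i) of \ref{sharp} follows from \ref{asymp} and \ref{convex}.

For (ii), note that at $(t^0,\theta^0)$ the $a_i$ are eigenvalues
of an irreducible symmetric tridiagonal matrix, so they are distinct.
The same holds for the $a'_i$.
Take an open ball $U$ about $(t^0,\theta^0)$ on whose closure this remains true.
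For small $\eps$ the towers over $U$ have $4k-8$ distinct thresholds.
By \eqref{pair} and \ref{count},
each nonzero $K_c$ is then a line on which $B \neq 0$.
By \ref{analytic} and \ref{asymp}, the map
\[
  \Lambda_\eps:=\eps^{-1}\bigl(1-\alpha_{n-1+i},\ \alpha_i^2\bigr)_{i<n}
  : U \to \R^{2n-2}
\]
is real-analytic and converges uniformly to $\Lambda:=(a_i,a'_i)_{i<n}$.
By \ref{rank}, $\Lambda$ restricts to a diffeomorphism
on some $(2n-2)$-dimensional disc in $U$.
Fix a small $\eps$.
By Brouwer degree $\Lambda_\eps(U)$ has interior points,
so by Sard's theorem $\Lambda_\eps$ is a submersion somewhere.
By analyticity it is a submersion on a dense subset of $U$.
This subset meets the neighborhood of $(t^0,\theta^0)$
on which the polygon is convex, by \ref{convex}.

Consequently the vectors $(\alpha_1,\dots,\alpha_{2k-4})$
of the saddle towers in this family cover an open cube.
For these towers $\nul(\Sigma_m)=3+2\#\{i \leq 2k-4 : m\alpha_i \in \Z\}$.
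Once $1/m$ is less than the side of the cube,
we can prescribe which coordinates lie in $m^{-1}\Z$.
This proves (ii).

For (iii) fix $\alpha \in (0,1)$.
By \ref{asymp}, all thresholds of our towers tend to $0$ or $1$ as $\eps \to 0$.
So the analytic set $\{\nul_\alpha>0\}$ of \ref{analytic}
is a proper subset of the connected manifold $\mathcal{C}_k$,
and it has measure zero.
Taking the union over rational $\alpha$ completes the proof of \ref{sharp}.

\section{Towers with six ends and threefold symmetry}
\label{six}

\subsection*{Fourier classes}
In this section we prove \ref{threefold}.
On the unit circle let $\Gamma_1$ consist of three arcs of length $\phi/2$
centered at the cube roots of unity.
Then $F$ is a function of $z^3$, so $g=z^2$ and the tower is $\Sigma^\phi$.
The form $Q_\DD$ does not depend on $\phi$,
and it splits into Fourier classes $0,\pm1$ under $\Z_3$.
We use the following facts from \cite[\S\S2--3]{W}.
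\begin{enumerate}[label=(\alph*)]
\item On $H^1(\DD)$ the form $Q_\DD$ has index one in each class.
      Its kernel is trivial in class $0$.
      In each other class it is spanned by one of $N_1 \pm iN_2$.
\item In the classes $\pm1$ we have
      $Q_\DD(u) \geq 2\pi\sum_\ell\frac{\ell^2-4}{\abs{\ell}}\abs{\hat u(\ell)}^2$,
      where $\hat u(\ell)$ are the Fourier coefficients of the trace.
      For nonzero $u$ of zero trace the inequality is strict.
\item For $\phi=\frac{2\pi}{3}$, the form $Q_\DD$ has index one
      on each $\ZZ_i$ in each of the classes $\pm1$.
\end{enumerate}

\begin{lemma}
\label{cases}
For each $\phi$ exactly one of the following holds:
\begin{enumerate}
\item there are no thresholds, and $\ind_{1/2}=4$;
\item the only threshold is $\frac12$;
\item the thresholds are some $\alpha<\frac12$ and $1-\alpha$,
      each of multiplicity two, and $\ind_{1/2} \in \{2,6\}$.
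\end{enumerate}
\end{lemma}

\begin{proof}
We have $2q_c(u)=(1+c)Q_\DD(u_0+u_1)+(1-c)Q_\DD(u_0-u_1)$.
By (a), a subspace of class $0$ on which $q_c \leq 0$ has dimension at most two.
The plane $K_*$ is such a subspace.
By \ref{orth}, $q_c$ therefore has index two and no kernel in class $0$.
Complex conjugation exchanges the classes $\pm1$ and preserves $A$ and $B$,
so $\dim K_c$ and $d(c)$ are even.
By \ref{count}, at most one $c$ has $d(c) \neq 0$, and then $d(c)=2$.
If this $c$ is nonzero, \eqref{pair} shows that $K_c$ is a plane
on which $B$ is definite, so the index changes by two across it.
The alternatives now follow from \ref{small}.
\end{proof}

\subsection*{Conclusion}
It remains to examine $q_0=Q_\DD \oplus Q_\DD$
in the class whose traces have frequencies in $1+3\Z$.
The null function in (a) vanishes nowhere on $\partial\DD$.
So $Q_\DD$ has at most one nonpositive eigenvalue on each $\ZZ_i$.
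On $\ZZ_0$ it has a negative one, by (c),
because $\ZZ_0$ grows as $\phi$ decreases.
Its least eigenvalue $\mu(\phi)$ on $\ZZ_1$ is continuous,
by the change of variables in \ref{analytic}.
It is strictly decreasing by unique continuation,
and $\mu(\frac{2\pi}{3})<0$ by (c).

For $\phi=\frac{4\pi}{9}$ the set $\Gamma_1$ is one third of the circle.
A trace supported there with $\sum\abs{\hat u(\ell)}^2=1$
has all $\abs{\hat u(\ell)}^2 \leq \frac13$, by the Cauchy--Schwarz inequality.
The three least values of $(\ell^2-4)/\abs{\ell}$ on $1+3\Z$ are $-3$, $0$, and $3$.
So the sum in (b) is nonnegative.
It is positive because the trace is not a trigonometric polynomial.
Thus $\mu(\frac{4\pi}{9})>0$,
and $\mu$ has a unique zero $\phi^* \in (\frac{4\pi}{9},\frac{2\pi}{3})$.

Adding the three classes, we find that $(\ind_{1/2},\nul_{1/2})$
is $(4,0)$ for $\phi<\phi^*$, $(4,2)$ for $\phi=\phi^*$, and $(6,0)$ for $\phi>\phi^*$.
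These are the three cases of \ref{cases}, in order.
In the first two $\ind_\alpha=4$ for all $\alpha \in (0,1)$, so $r=0$.
In the third $r=2$ and $\alpha_1=\alpha_2=:\alpha(\phi)<\frac12$.
The formulas of \ref{threefold} follow from \ref{main}.

Finally, extend $\alpha(\phi)$ by $\alpha(\phi^*):=\frac12$.
For $\alpha<\frac12$ and $\phi \geq \phi^*$,
the pair $(\ind_\alpha,\nul_\alpha)$ is $(4,0)$ exactly when $\alpha<\alpha(\phi)$
and $(6,0)$ exactly when $\alpha>\alpha(\phi)$.
Both conditions are open in $\phi$ by \ref{analytic}.
So $\alpha(\phi)$ is continuous on $[\phi^*,\frac{2\pi}{3}]$,
which completes the proof of \ref{threefold}.

\end{document}
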